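\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Mb}{\mathfrak M_b(\G)}

\title{A short existence proof for $p$-harmonic functions in $\R^N_+$\\
with nonlinear Neumann conditions and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Aguirre's existence theorem for renormalized solutions of $-\Delta_pu=0$ in $\R^N_+$, $|\nabla u|^{p-2}u_\nu+g(u)=\mu$ on $\partial\R^N_+$, where $1<p\le N$ and $\mu$ is a finite signed measure. All its cases are covered: $g\equiv0$, subcritical absorption for $p<N$ and for $p=N$, supercritical absorption, and the power source. We show that the renormalized formulation follows from one inequality, and that limits of weak solutions satisfy this inequality by means of one test function. No existence, stability or uniqueness theorem for renormalized solutions is used.
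\end{abstract}

\section{Introduction}

Let $N\ge2$ and $1<p\le N$, and write $\Om=\R^N_+=\{(x',x_N):x_N>0\}$ and $\G=\partial\Om$. We study the solvability of
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=0&\text{in }\Om,\\
|\nabla u|^{p-2}u_\nu+g(u)=\mu&\text{on }\G,
\end{cases}
\end{equation}
where $\nu$ is the outer normal and $\mu$ belongs to the space $\Mb$ of finite signed Radon measures on $\G$.

For the Dirichlet problem in a bounded domain, renormalized solutions with general measure data are due to Dal Maso, Murat, Orsina and Prignet \cite{DMOP}, after the entropy solutions of \cite{B6,BGO}. Their existence proof goes through the strong convergence of truncations. Malusa \cite{M} found a simpler proof, which analyses the measures that the truncations leave on the level sets; see \cite{MP} for unbounded domains. Absorption terms are studied in \cite{BNV,V} and source terms in \cite{PV}. Uniqueness has recently been proved by Hara \cite{H} and by De Filippis, Kuusi and Mingione \cite{DKM}. The latter paper also solves, for $p>2$, the Neumann problem in bounded domains with a boundary measure and no nonlinear boundary term.

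Problem \eqref{P} was treated by Aguirre \cite{A}. The main result there is the existence of renormalized solutions, and it has five parts. We prove each of them under the same or weaker hypotheses.
\begin{center}
\begin{tabular}{lll}
Case&In \cite{A}&Here\\\hline
$g\equiv0$, $1<p\le N$&Theorem 5.2.2&Theorem \ref{T0}\\
subcritical absorption, $p<N$&Theorem 6.1.11&Theorem \ref{Tsub}\\
subcritical absorption, $p=N$&Theorem 6.1.12&Theorem \ref{TN}\\
supercritical absorption&Theorem 6.2.7&Theorem \ref{Tsup}\\
source&Theorem 7.2.2&Theorem \ref{Tsource}
\end{tabular}
\end{center}
We do not discuss the separate results of \cite[Chapter 7]{A} on necessary conditions, nonexistence and removable sets.

The proof in \cite{A} reflects the problem to $\R^N$ and starts from the renormalized solutions in balls given by \cite{DMOP,V,BNV}. An interior absorption term is concentrated onto $\G$ and the radius is sent to infinity, each limit requiring a version of Malusa's argument. The return to $\Om$ needs a symmetry theorem, deduced from the partial uniqueness theorem of \cite{DMOP}.

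We stay in $\Om$ and take a single limit of ordinary weak solutions. The main point is Proposition \ref{crit}, which reduces the renormalized formulation to an inequality. In proving that inequality for the limit, the only term containing $|\nabla u_n|^p$ has a sign and is discarded. Thus we need neither the strong convergence of truncations, nor measures on level sets, nor the decomposition of diffuse measures of \cite{BGO}. The Wolff potential bound for weak solutions is used in the last two cases only, whose hypotheses are stated in terms of its constant. For $p=N$ we must also prevent the approximate solutions from diverging, a point which is not settled in \cite{A} (Remark \ref{gap}).

Several ideas are borrowed. Passing to the limit in an inequality is the principle behind entropy solutions. The compactness argument is that of \cite{B6,BM}, and the normalization by a median is as in \cite{BGM,H}. Capacitary cut-offs around the singular set come from \cite{DMOP}. Identifying the singular parts from an upper bound and their mutual singularity comes from \cite{M}. The $L^1$ contraction is used as in \cite{BMP}, and Wolff potentials as in \cite{BNV,PV,A}. We have not found elsewhere Proposition \ref{crit}, its use with the test function \eqref{z}, or Steps 2--4 of the proof of Theorem \ref{TN}.

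Section 2 lists the standard tools. Section 3 contains the definition of solution and the criterion. In Section 4 we prove convergence and stability, and solve the case $g\equiv0$. Sections 5 and 6 deal with absorption and source.

\section{Preliminary definitions and results}

We put $\Om_R=\Om\cap B_R$, $\G_R=\G\cap B_R$, $A(\xi)=|\xi|^{p-2}\xi$ and $T_k(s)=\max\{-k,\min\{k,s\}\}$. The subscript \emph{loc} means ``on every $\Om_R$'' or ``on every $\G_R$''. Lebesgue measure, in $\Om$ or in $\G$, is denoted by $|\cdot|$ and omitted from integrals. The total variation norm of $\mu$ is $\|\mu\|$.

\subsection{Capacity}

Quasi-everywhere (q.e.) refers to the $W^{1,p}(\R^N)$ capacity. A function in $W^{1,p}_{loc}(\Om)$ is identified with its quasi-continuous representative on $\overline\Om$, whose restriction to $\G$ is the trace. We use the following facts \cite{AH,HKM}.
\begin{itemize}
\item Sets of zero capacity are Lebesgue null in $\Om$ and in $\G$. An inequality between quasi-continuous functions which holds a.e.\ in $\Om$ holds q.e.\ in $\overline\Om$.
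\item A sequence converging in $W^{1,p}_{loc}(\Om)$ has a subsequence converging q.e.\ in $\overline\Om$.
\item The capacity of $\overline{\Om_R}\cap\{|v|\ge k\}$ is at most $C_Rk^{-p}\|v\|^p_{W^{1,p}(\Om_{2R})}$.
\end{itemize}
Each $\mu\in\Mb$ splits as $\mu=\mu_0+\mu_s$, where $\mu_0$ vanishes on sets of zero capacity and $\mu_s=\mu_s^+-\mu_s^-$ is concentrated on such a set \cite{FST}. The next lemma is folklore.

\begin{lem}\label{mazur}
If the functions $z_n$ are uniformly bounded and $z_n\rightharpoonup z$ in $W^{1,p}(\Om)$, then $\int z_n\,d\mu_0\to\int z\,d\mu_0$.
\end{lem}
\begin{proof}
We may assume that the integrals have a limit $\ell$. By Mazur's lemma, suitable convex combinations of the tails of $(z_n)$ converge to $z$ strongly and q.e. Their integrals tend to $\ell$, and also to $\int z\,d\mu_0$ by dominated convergence.
\end{proof}

\subsection{Weak solutions in half-balls}

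Let $V_n=\{v\in W^{1,p}(\Om):v=0\text{ a.e.\ outside }\Om_n\}$.

\begin{lem}\label{solv}
Let $H\in C^1(\overline\Om)$, and let $F:L^1(\G_n)\to L^1(\G_n)$ be a continuous map whose range is bounded in $L^\infty(\G_n)$. Then there is $v\in V_n$ with
\[
\int_\Om A(\nabla H+\nabla v)\cdot\nabla z=\int_{\G_n}F(v)\,z\qquad\text{for all }z\in V_n.
\]
\end{lem}
\begin{proof}
The left side defines a bounded, continuous, monotone and coercive operator $V_n\to V_n'$. The right side defines an operator with bounded range, which is weak-to-strong continuous because the trace is compact. Their difference is bounded, pseudomonotone and coercive, hence onto \cite[Chapter 2, Theorem 2.7]{L}.
\end{proof}

\section{Renormalized solutions}

If $T_k(u)\in W^{1,p}_{loc}(\Om)$ for all $k>0$, the truncations determine $u$ q.e.\ in $\overline\Om$, with values in $[-\infty,\infty]$. We set $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}$. The following is \cite[Definition 3.3.1]{A}.

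\begin{defn}\label{def}
A function $u$ is a \emph{renormalized solution} of \eqref{P} if:
\begin{enumerate}
\item[(1)] $u$ is measurable and finite a.e., and $T_k(u)\in W^{1,p}_{loc}(\Om)$ for every $k>0$;
\item[(2)] $|\nabla u|^{p-1}\in L^s_{loc}(\Om)$ for $1\le s<\frac N{N-1}$;
\item[(3)] $|u|^{p-1}\in L^s_{loc}(\Om)$ for $1<s<\frac N{N-p}$, the upper bound being $\infty$ if $p=N$;
\item[(4)] $u$ is finite a.e.\ on $\G$ and $g(u)\in L^1(\G)$;
\item[(5)] with $f=g(u)$, the identity
\begin{equation}\label{ren}
\int_\Om A(\nabla u)\cdot\nabla w+\int_\G fw=\int w\,d\mu_0+\int w^{+\infty}d\mu_s^+-\int w^{-\infty}d\mu_s^-
\end{equation}
holds whenever $w\in W^{1,p}(\Om)$ has bounded support and bounded trace, and $w=w^{\pm\infty}$ a.e.\ on $\{\pm u>k\}$ for some $k>0$, $r>N$ and $w^{\pm\infty}\in W^{1,r}(\Om)$.
\end{enumerate}
\end{defn}

Fix $f\in L^1(\G)$ and a function $u$ satisfying (1) and (2). Consider the spaces
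\begin{align*}
\X&=\{w\in W^{1,p}(\Om)\cap L^\infty(\Om)\text{ with bounded support}:\ |\nabla u|^{p-1}|\nabla w|\in L^1(\Om)\},\\
\Y&=\{\phi\text{ with bounded support}:\ \phi\in W^{1,r}(\Om)\text{ for some }r>N\},
\end{align*}
and the linear functional
\[
L(w)=\int_\Om A(\nabla u)\cdot\nabla w+\int_\G fw-\int w\,d\mu_0,\qquad w\in\X.
\]
For $j>0$ let
\[
a_j(s)=\min\{(s-j)^+,1\},\qquad b_j(s)=1-a_j(s)-a_j(-s).
\]
Any $\phi\in\Y$ is continuous on $\overline\Om$, and $\phi$ and $\phi\,a_j(\pm u)$ belong to $\X$ by (1) and (2).

\begin{prop}\label{crit}
Suppose that $u$ is finite q.e.\ in $\overline\Om$ and that
\begin{equation}\label{K}
L(w)\le\int\psi\,d\mu_s^+-\int\phi\,d\mu_s^-\qquad\text{whenever }w\in\X,\ \ \phi,\psi\in\Y,\ \ \phi\le w\le\psi.
\end{equation}
Then \eqref{ren} holds for all the test functions in \textup{(5)}.
\end{prop}

\begin{proof}
\emph{Step 1: $L(w)=0$ if $w\in\X$ vanishes a.e.\ on $\{|u|>k\}$ for some $k$.}
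Up to an arbitrarily small mass, $|\mu_s|$ is carried by a compact set of zero capacity. Hence there are Lipschitz functions $0\le\eta_i\le1$ such that $\eta_i\to0$ in $W^{1,p}(\R^N)$ and q.e., and $\int(1-\eta_i)\,d|\mu_s|\to0$. Choose $\psi\in\Y$ with $|w|\le\psi$. Applying \eqref{K} to $\pm(1-\eta_i)w$ gives
\[
|L((1-\eta_i)w)|\le\int(1-\eta_i)\psi\,d|\mu_s|\to0.
\]
Also $\eta_iw\to0$ in $W^{1,p}(\Om)$, and boundedly q.e. In $L(\eta_iw)$ we may replace $A(\nabla u)$ by $A(\nabla T_{k+1}(u))\in L^{p'}_{loc}(\Om)$. So $L(\eta_iw)\to0$ as well.

\emph{Step 2: $L(\phi\,a_j(\pm u))=\pm\int\phi\,d\mu_s^\pm$ for $\phi\in\Y$.}
Put $\Lambda^\pm(\phi)=\pm L(\phi\,a_j(\pm u))$. By Step 1 this does not depend on $j$. We may assume $\phi\ge0$. Then
\[
\Lambda^\pm(\phi)=\int_{\{j<\pm u<j+1\}}\phi\,|\nabla u|^p+o(1)\qquad\text{as }j\to\infty,
\]
because the other terms carry the factor $a_j(\pm u)$, which tends to $0$ q.e. Thus $\Lambda^\pm(\phi)\ge0$. From \eqref{K}, with $0\le\phi\,a_j(u)\le\phi$ and $-\phi\le-\phi\,a_j(-u)\le0$, we get $\Lambda^\pm(\phi)\le\int\phi\,d\mu_s^\pm$.

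Next, $L(\phi\,b_j(u))=0$ by Step 1, and \eqref{K} with three equal functions gives $L(\pm\phi)\le\pm\int\phi\,d\mu_s$. Therefore $\Lambda^+(\phi)-\Lambda^-(\phi)=L(\phi)=\int\phi\,d\mu_s$. It follows that the two defects coincide:
\[
D(\phi):=\int\phi\,d\mu_s^+-\Lambda^+(\phi)=\int\phi\,d\mu_s^--\Lambda^-(\phi),\qquad 0\le D(\phi)\le\int\phi\,d\mu_s^\pm.
\]
For every Lipschitz function $0\le\zeta\le1$ we then have
\[
D(\phi)=D(\zeta\phi)+D((1-\zeta)\phi)\le\int\zeta\phi\,d\mu_s^-+\int(1-\zeta)\phi\,d\mu_s^+.
\]
Since $\mu_s^+\perp\mu_s^-$, the right side can be made arbitrarily small. Hence $D(\phi)=0$.

\emph{Step 3.} Let $w,k,w^{\pm\infty}$ be as in (5). By (1) and (2), $|\nabla u|^{p-1}|\nabla w|$ is integrable. For large $l$ the function $T_l(w)$ is admissible with the same $w^{\pm\infty}$, and it equals $w$ q.e.\ on $\G$ because $w-T_l(w)\in W_0^{1,p}(\Om)$. By dominated convergence we may thus assume $w\in\X$. Let $0\le\zeta\le1$ be a smooth cut-off equal to $1$ on a ball $B_R$ containing the support of $w$. The function
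\[
w-\zeta w^{+\infty}a_k(u)-\zeta w^{-\infty}a_k(-u)
\]
vanishes a.e.\ on $\{|u|>k+1\}$. Steps 1 and 2 give $L(w)=\int\zeta w^{+\infty}d\mu_s^+-\int\zeta w^{-\infty}d\mu_s^-$. Let $R\to\infty$.
\end{proof}

\section{Limits of weak solutions}

Fix an even mollifier $\rho\ge0$ supported in the unit ball of $\R^{N-1}$, and a sequence $\varepsilon_n\to0$. Put $\rho_n=\varepsilon_n^{1-N}\rho(\cdot/\varepsilon_n)$. Convolutions are taken in $x'$. We consider functions $u_n\in W^{1,p}_{loc}(\Om)$ and $f_n\in L^\infty(\G)$ such that
\begin{equation}\label{Pn}
\int_\Om A(\nabla u_n)\cdot\nabla z+\int_\G f_nz=\int_\G(\rho_n*\mu)\,z\qquad\text{for all }z\in V_n,
\end{equation}
and
\begin{equation}\label{E}
\sup_n\|f_n\|_{L^1(\G)}<\infty,\qquad \sup_n\|T_k(u_n)\|^p_{W^{1,p}(\Om_R)}\le C_R\,k\quad\text{for all }k,R\ge1.
\end{equation}

Call a sequence $(v_n)$ \emph{anchored} if $\inf_n|\Om_{R_0}\cap\{|v_n|\le k_0\}|>0$ for some $R_0$ and $k_0$. By Poincar\'e's inequality, an anchored sequence satisfies the second bound in \eqref{E} as soon as
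\begin{equation}\label{en}
\int_\Om|\nabla T_k(v_n)|^p\le Kk\qquad\text{for all }k>0\text{ and all }n.
\end{equation}
If $p<N$, every sequence $v_n\in V_n$ satisfying \eqref{en} is anchored, since Sobolev's inequality for $T_1(v_n)$ bounds $|\{|v_n|\ge1\}|$.

\subsection{Convergence}

\begin{lem}\label{comp}
Assume \eqref{Pn} and \eqref{E}. There is a function $u$, finite q.e.\ in $\overline\Om$ and satisfying \textup{(1)--(3)}, such that along a subsequence
\[
u_n\to u\ \text{ a.e.\ in $\Om$ and a.e.\ on $\G$},\qquad\nabla u_n\to\nabla u\ \text{ a.e.\ in }\Om.
\]
Moreover, $A(\nabla u_n)$ is bounded in $L^s_{loc}(\Om)$ for $1\le s<\frac N{N-1}$.
\end{lem}

\begin{proof}
The embedding and the trace are compact. So, along a diagonal subsequence, each $T_k(u_n)$ with $k\in\mathbb N$ converges weakly in $W^{1,p}_{loc}(\Om)$, a.e.\ in $\Om$ and a.e.\ on $\G$. The limits are the truncations of one function $u$, and they inherit the bound in \eqref{E}. The capacity of $\overline{\Om_R}\cap\{|u|\ge k\}$ is therefore $O(k^{1-p})$, so $u$ is finite q.e.

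Let $\kappa=\frac N{N-p}$, or any $\kappa>1$ if $p=N$. Sobolev's inequality with exponent $p\kappa$ gives $|\Om_R\cap\{|u_n|\ge k\}|\le Ck^{-(p-1)\kappa}$. The same holds for $u$, which proves (3). For $\lambda\ge1$, choosing $k=\lambda^{p/(1+(p-1)\kappa)}$,
\[
|\Om_R\cap\{|\nabla u_n|>\lambda\}|\le Ck^{-(p-1)\kappa}+Ck\lambda^{-p}=2C\lambda^{-(p-1)s_0},\qquad s_0=\frac{p\kappa}{1+(p-1)\kappa}.
\]
Here $s_0=\frac N{N-1}$ if $p<N$, and $s_0\to\frac N{N-1}$ as $\kappa\to\infty$ if $p=N$. This gives the bound on $A(\nabla u_n)$.

Subtract the equations for $u_n$ and $u_m$, with $n,m$ large, and test with $\zeta\,T_\delta(u_n-u_m)$, where $\zeta\ge0$ is a cut-off equal to $1$ on $B_R$. We obtain
\[
\int_{\Om_R\cap\{|u_n-u_m|<\delta\}}\big(A(\nabla u_n)-A(\nabla u_m)\big)\cdot(\nabla u_n-\nabla u_m)\le C\delta.
\]
The integrand is nonnegative. It is at least some $c(\lambda,\tau)>0$ where both gradients have length at most $\lambda$ and differ by at least $\tau$. Hence
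\[
|\Om_R\cap\{|\nabla u_n-\nabla u_m|\ge\tau\}|\le C\lambda^{1-p}+\frac{C\delta}{c(\lambda,\tau)}+|\Om_R\cap\{|u_n-u_m|\ge\delta\}|.
\]
Letting $n,m\to\infty$, then $\delta\to0$, then $\lambda\to\infty$, we see that $(\nabla u_n)$ is locally Cauchy in measure. A subsequence converges a.e. On $\{|u|<k\}$ its limit is also the a.e.\ limit of $\nabla T_k(u_n)$, so it equals the weak limit $\nabla T_k(u)$. Finally, (2) follows from Fatou's lemma.
\end{proof}

\subsection{Stability}

\begin{thm}\label{stab}
In the situation of Lemma \ref{comp}, suppose that $f_n\to f$ in $L^1_{loc}(\G)$. Then $f\in L^1(\G)$, and \eqref{ren} holds for all the test functions in \textup{(5)}.
\end{thm}

\begin{proof}
We have $f\in L^1(\G)$ by \eqref{E}, so it remains to check \eqref{K}. Given $\phi\le w\le\psi$ as there, and $j>0$, set
\begin{equation}\label{z}
z_n=b_j(u_n)\,w+a_j(u_n)\,\psi+a_j(-u_n)\,\phi.
\end{equation}
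This is a convex combination, so $\phi\le z_n\le\psi$. Also $z_n\in V_n$ for large $n$, and
\begin{gather*}
\nabla z_n=Z_n+\big[(\psi-w)\,a_j'(u_n)+(w-\phi)\,a_j'(-u_n)\big]\nabla u_n,\\
Z_n=b_j(u_n)\nabla w+a_j(u_n)\nabla\psi+a_j(-u_n)\nabla\phi.
\end{gather*}
The bracket is nonnegative. Testing \eqref{Pn} with $z_n$ and dropping its contribution, we get
\begin{equation}\label{ineq}
\int_\Om A(\nabla u_n)\cdot Z_n+\int_\G f_nz_n-\int\rho_n*z_n\,d\mu_0\le\int\rho_n*\psi\,d\mu_s^+-\int\rho_n*\phi\,d\mu_s^-.
\end{equation}

Define $z$ and $Z$ by the same formulas with $u$ in place of $u_n$, and let $n\to\infty$. The fields $b_j(u_n)A(\nabla u_n)$ are bounded in $L^{p'}_{loc}$, and the fields $a_j(\pm u_n)A(\nabla u_n)$ are bounded in $L^{r'}_{loc}$ for $N<r<\infty$. They converge a.e., hence weakly. So the first term of \eqref{ineq} tends to $\int_\Om A(\nabla u)\cdot Z$. The second tends to $\int_\G fz$, since $z_n\to z$ boundedly a.e.\ on $\G$, with supports in a fixed ball. The functions $\rho_n*z_n$ are continuous on $\overline\Om$, are bounded in $W^{1,p}(\Om)\cap L^\infty(\Om)$, and tend to $z$ in $L^p(\Om)$. Thus Lemma \ref{mazur} applies to the third term. On the right side the convolutions converge uniformly. Therefore
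\[
\int_\Om A(\nabla u)\cdot Z+\int_\G fz-\int z\,d\mu_0\le\int\psi\,d\mu_s^+-\int\phi\,d\mu_s^-.
\]
As $j\to\infty$ we have $z\to w$ boundedly q.e., and $Z\to\nabla w$ a.e.\ with $|Z|\le|\nabla w|+|\nabla\psi|+|\nabla\phi|$. Dominated convergence gives \eqref{K}.
\end{proof}

\begin{thm}\label{T0}
If $1<p\le N$ and $g\equiv0$, then \eqref{P} has a renormalized solution for every $\mu\in\Mb$.
\end{thm}

\begin{proof}
By Lemma \ref{solv} there is $v_n\in V_n$ solving \eqref{Pn} with $f_n=0$. Let $m_n$ be a median of $v_n$ on $\Om_1$. Then $u_n=v_n-m_n$ also solves \eqref{Pn}. Testing with $T_k(u_n)+T_k(m_n)\in V_n$ gives \eqref{en} for $u_n$, with $K=2\|\mu\|$. Each of $u_n^+$ and $u_n^-$ vanishes on at least half of $\Om_1$, so both sequences are anchored and \eqref{E} holds. Apply Lemma \ref{comp} and Theorem \ref{stab}.
\end{proof}

\section{Nonlinear problems with absorption}

In this section $g$ is continuous, $g(s)s\ge0$, and $g_n=T_n\circ g$.

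\begin{lem}\label{vit}
Assume \eqref{Pn} and \eqref{E} with $f_n=g_n(u_n)$. If $(f_n)$ is equi-integrable on every $\G_R$, then the function $u$ of Lemma \ref{comp} is a renormalized solution of \eqref{P}.
\end{lem}
\begin{proof}
We have $f_n\to g(u)$ a.e.\ on $\G$, hence in $L^1_{loc}(\G)$ by Vitali's theorem. Apply Theorem \ref{stab}.
\end{proof}

Lemma \ref{solv} provides $u_n\in V_n$ solving \eqref{Pn} with $f_n=g_n(u_n)$. We call these the \emph{standard approximations} for $\mu$. Testing with $T_k(u_n)$ gives $\int_\Om|\nabla T_k(u_n)|^p+\int_\G f_nT_k(u_n)\le k\|\mu\|$, and both integrands are nonnegative. Dividing the second term by $k$ and letting $k\to0$, we arrive at
\begin{equation}\label{std}
\int_\Om|\nabla T_k(u_n)|^p\le k\|\mu\|,\qquad\|f_n\|_{L^1(\G)}\le\|\mu\|.
\end{equation}
In particular, the standard approximations satisfy \eqref{E} when $p<N$.

\subsection{The subcritical case}

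Put $\tilde g(s)=\max_{|t|\le s}|g(t)|$.

\begin{thm}\label{Tsub}
Let $1<p<N$ and $q_c=\frac{(N-1)(p-1)}{N-p}$. If $\int_1^\infty\tilde g(s)s^{-q_c-1}ds<\infty$, then \eqref{P} has a renormalized solution for every $\mu\in\Mb$.
\end{thm}

\begin{proof}
Take the standard approximations. By \eqref{E} and the trace inequality with exponent $\frac{p(N-1)}{N-p}$, we have $|\G_R\cap\{|u_n|\ge k\}|\le Ck^{-q_c}$ for $k\ge1$. Hence
\[
\int_{\G_R\cap\{|u_n|\ge2^j\}}|f_n|\le C\sum_{i\ge j}\tilde g(2^{i+1})2^{-iq_c}\le C\int_{2^{j+1}}^\infty\tilde g(s)s^{-q_c-1}ds.
\]
This tends to $0$ as $j\to\infty$, uniformly in $n$, and $|f_n|\le\tilde g(2^j)$ on the rest of $\G_R$. So Lemma \ref{vit} applies.
\end{proof}

\begin{remark}\label{gap}
For $p=N$, solutions with zero Dirichlet data need not be anchored. The solution of $-\Delta_Nu=\delta_0$ in $B_n$ is $c\log(n/|x|)$, which tends to infinity everywhere. The level set bound for $p=N$ in \cite[Theorem 3.1.6]{A} is therefore not uniform in the domain, although \cite[Lemma 4.1.1]{A} uses it as such. In Theorem \ref{T0} we subtracted a constant, which is not possible when $g\not\equiv0$. Steps 2--4 below deal with this point.
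\end{remark}

We need three classical facts. Write $N'=\frac N{N-1}$.
\begin{enumerate}
\item[(i)] \emph{Trudinger's trace inequality} (see \cite{C} for sharp forms). There are $\alpha,C>0$, depending only on $N$, such that if $\|\nabla v\|_{L^N(\Om_R)}\le1$ and $v$ has mean zero on $\Om_R$, then $\int_{\G_R}\exp(\alpha|v|^{N'})\le CR^{N-1}$.
\item[(ii)] An integer-valued function of class $W^{s,r}$ on a ball is constant if $sr\ge1$ \cite{Br}. This applies to traces of $W^{1,N}$ functions, for which $sr=N-1$.
\item[(iii)] \emph{Krol's solution} (see \cite[Theorem 4.1]{BV}). There are $\beta>1$ and a smooth $\omega\not\equiv0$ with $\omega(\theta+\frac\pi2)=-\omega(\theta)$ such that $h=r^\beta\omega(\theta)$ solves $\Delta_Nh=0$ in $\R^2$.
\end{enumerate}
In (iii), with $\lambda=\beta(1+(\beta-1)(N-1))$, the equation reads
\[
\omega''=-\omega\,\frac{\lambda\beta^2\omega^2+(\lambda+(N-2)\beta^2)\,\omega'^2}{\beta^2\omega^2+(N-1)\,\omega'^2}.
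\]
The right side is Lipschitz in $(\omega,\omega')$ and even in $\omega'$. By uniqueness, $(\omega,\omega')$ never vanishes, and $\omega$ is even once its maximum is placed at $\theta=0$. Then $\omega(\pi)=\omega(0)>0$.

\begin{thm}\label{TN}
Let $p=N$ and suppose that $\int_1^\infty\tilde g(s)e^{-\gamma Ns}ds<\infty$ for some $\gamma>0$. There is $c_N>0$, depending only on $N$, such that \eqref{P} has a renormalized solution whenever $\|\mu\|\le c_N\gamma^{1-N}$.
\end{thm}

\begin{proof}
We may assume $m:=\|\mu\|>0$. We shall find solutions $u_n=H_n+v_n$ of \eqref{Pn}, with $f_n=g_n(u_n)$, such that
\begin{itemize}
\item[(a)] $(H_n)$ is bounded in $C^1(\overline{\Om_R})$ for each $R$;
\item[(b)] $(v_n)$ satisfies \eqref{en} and $\|f_n\|_{L^1(\G)}\le K$, with $K=C(N)m$;
\item[(c)] $(v_n)$ has an anchored subsequence.
\end{itemize}
Note that if (c) fails, then $|v_n|\to\infty$ in measure on each $\Om_R$.

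\emph{Step 1: \textup{(a)--(c)} suffice.} Along the subsequence, \eqref{E} holds for $v_n$, and so for $u_n$ by (a). The mean of $T_k(v_n)$ on $\Om_R$ is then $O(k^{1/N})$, hence at most $k/2$ in absolute value for large $k$. By (i), for such $k$,
\[
|\G_R\cap\{|v_n|\ge k\}|\le C_R\exp\big(-\alpha2^{-N'}K^{-\frac1{N-1}}k\big)\le C_R\,e^{-\gamma Nk},
\]
provided $c_N$ is small. By (a) the same bound holds for $u_n$, with another $C_R$. For large $j$, the integral of $|f_n|$ over $\G_R\cap\{|u_n|\ge j\}$ is thus at most $C_R\sum_{i\ge j}\tilde g(i+1)e^{-\gamma Ni}$, the tail of a convergent series. So Lemma \ref{vit} applies.

\emph{Step 2: $g$ vanishes identically on neither half-line.} Take $H_n=0$ and the standard approximations, so that (b) is \eqref{std}. Choose nondegenerate compact intervals $I_-\subset(-\infty,0)$ and $I_+\subset(0,\infty)$ on which $|g|\ge\delta$, where $0<\delta\le1$. Let $\Theta$ be the continuous function which is $0$ between them, affine on each, and $1$ elsewhere. By (b), the functions $y_n=\Theta(v_n)\in V_n$ satisfy
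\[
\|\nabla y_n\|_{L^N(\Om)}\le C,\qquad|\G\cap\{0<y_n<1\}|\le m/\delta.
\]
If (c) fails, then $y_n\rightharpoonup1$ in $W^{1,N}_{loc}(\Om)$, so $y_n\to1$ in $L^1_{loc}(\G)$. Since $y_n$ has bounded support, there are $R_n\to\infty$ such that $y_n$ has mean $\frac12$ on $\G_{R_n}$. By scale invariance, $y_n(R_n\,\cdot)$ is bounded in $W^{1,N}(\Om_1)$. The trace $y$ of a weak limit has mean $\frac12$ on $\G_1$, and $\int_{\G_1}y(1-y)\le\lim R_n^{1-N}m/\delta=0$. So $y$ takes only the values $0$ and $1$, which contradicts (ii).

In the remaining cases we may assume $g=0$ on $[0,\infty)$, after replacing $u,\mu,g(s)$ by $-u,-\mu,-g(-s)$ if necessary. If $H_n\ge0$ on $\G$, then $f_n\le0$, and $f_n\ne0$ only where $v_n<0$. Thus $0\le f_nT_k(v_n)/k\to|f_n|$ as $k\to0$, as in the proof of \eqref{std}.

\emph{Step 3: $g=0$ on $[0,\infty)$ and $N\ge3$.} Let $H_n(x)=H(x)=h(x_1,x_N)$, with $h$ from (iii). Then $H\ge0$ on $\G$ and $|\nabla H|\ge c>0$ on $\{x_N>1\}$. As $H$ is $N$-harmonic and even in $x_N$, we have $\int_\Om A(\nabla H)\cdot\nabla z=0$ for $z\in V_n$. Lemma \ref{solv} gives $v_n\in V_n$ such that $H+v_n$ solves \eqref{Pn}. Test with $T_k(v_n)$ and use
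\[
(A(\xi+\eta)-A(\xi))\cdot\eta\ge\tfrac12\big(|\xi+\eta|^{N-2}+|\xi|^{N-2}\big)|\eta|^2\ge2^{1-N}|\eta|^N
\]
with $\xi=\nabla H$ and $\eta=\nabla v_n$. This gives (b), and also $\int_{\{x_N>1\}}|\nabla T_1(v_n)|^2\le C$. Since $2<N$, Sobolev's inequality bounds $|\{x_N>1\}\cap\{|v_n|\ge1\}|$, and (c) follows.

\emph{Step 4: $g=0$ on $[0,\infty)$ and $N=2$.} For $|t|\le m$ the function
\[
H^t=m(x_1^2-x_2^2)-t\log|x+e_2|
\]
is harmonic in $\Om$ and nonnegative on $\G$. Its normal derivative is $tP$, where $P=(1+x_1^2)^{-1}$ and $\int_\G P=\pi$. For $v\in V_n$ put $t(v)=\frac m\pi\int_\G P\,T_1(v)\in[-m,m]$. Apply Lemma \ref{solv} with $H=0$ and
\[
F(v)=\rho_n*\mu-t(v)P-g_n(H^{t(v)}+v).
\]
If $v_n$ is the solution and $H_n=H^{t(v_n)}$, then $H_n+v_n$ solves \eqref{Pn}, (a) holds, and
\[
\int_\Om|\nabla T_k(v_n)|^2+\int_\G f_nT_k(v_n)+t(v_n)\int_\G P\,T_k(v_n)\le mk.
\]
This gives (b) with $K=(1+\pi)m$. If (c) fails, a subsequence of $T_1(v_n)$ converges weakly in $W^{1,2}_{loc}(\Om)$ to a function of modulus $1$, hence to a constant $\pm1$. For $k=1$ the third term above then tends to $\pi m>m$, a contradiction.
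\end{proof}

\subsection{The supercritical case}

From now on $1<p<N$. The Wolff potentials of a finite measure $\sigma\ge0$ are
\[
W^r[\sigma](x)=\int_0^r\Big(\frac{\sigma(B_t(x))}{t^{N-p}}\Big)^{\frac1{p-1}}\frac{dt}t,\qquad W=W^\infty.
\]
If $\sigma$ is carried by $\G$, then $W[\sigma]$ is continuous in $\Om$ and $W[\sigma](x',x_N)\le W[\sigma](x',0)$. The restriction of $W^r[\sigma]$ to $\G$ is the potential denoted by $W^r_{1-1/p,p,N-1}[\sigma]$ in \cite{A}.

We use the Kilpel\"ainen--Mal\'y estimate \cite{KM} in its global form \cite[Theorem 2.1]{PV}: \emph{there is $c=c(N,p)$ such that, if $B$ is a ball and $U\in W_0^{1,p}(B)$ is a weak solution of $-\Delta_pU=\sigma$ for a finite measure $\sigma\ge0$, then $U\le c\,W[\sigma]$ a.e.\ in $B$.} This is the constant used in \cite{BNV,A}. Put $c_1=2^{1/(p-1)}c$.

\begin{lem}\label{W}
\begin{enumerate}
\item[\textup{(a)}] Let $v\in V_n$ and $F\in L^\infty(\G)$ satisfy $\int_\Om A(\nabla v)\cdot\nabla z=\int_\G Fz$ for all $z\in V_n$. If $0\le G\in L^1(\G)$ and $F\le G$ on $\G\cap\{v>0\}$, then $v\le c_1W[G]$ a.e.\ in $\Om$.
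\item[\textup{(b)}] If $0\le\sigma\in\Mb$, then $W[\rho_n*\sigma]\to W[\sigma]$ everywhere in $\Om$ and a.e.\ on $\G$, for any choice of $\varepsilon_n\to0$.
\item[\textup{(c)}] Let $u$ satisfy \textup{(1)}, and let $\Phi$ be a finite sum of potentials $W[\sigma]$ with $0\le\sigma\in\Mb$. If $u\le\Phi$ a.e.\ in $\Om$, then $u(x',x_N)\le\Phi(x',0)$ q.e.\ in $\overline\Om$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $U\in V_n$ solve the same equation with datum $F_0=F^+\mathbf 1_{\{v>0\}}\le G$. Testing with $U^-$ gives $U\ge0$. Testing the difference of the two equations with $(v-U)^+$ then gives $v\le U$. The even extension of $U$ lies in $W_0^{1,p}(B_n)$ and solves $-\Delta_pU=2F_0\,dx'$. Hence $U\le c\,W[2F_0]\le c_1W[G]$.

(b) The maximal function $\sigma^*(x)=\sup_{t>0}t^{1-N}\sigma(B_t(x))$ is finite in $\Om$ and a.e.\ on $\G$. Considering $t\ge\varepsilon_n$ and $t<\varepsilon_n$ separately, we find
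\[
(\rho_n*\sigma)(B_t(x))\le\min\{Ct^{N-1}\sigma^*(x),\|\sigma\|\}.
\]
The left side tends to $\sigma(B_t(x))$ for a.e.\ $t$, and dominated convergence applies wherever $\sigma^*(x)<\infty$.

(c) For $t>0$ the function $\Phi(\cdot+te_N)$ is continuous on $\overline\Om$. Hence $T_k(u)(x+te_N)\le\Phi(x+te_N)\le\Phi(x',0)$ for q.e.\ $x\in\overline\Om$. As $t\to0$ the left side tends to $T_k(u)$ in $W^{1,p}_{loc}(\Om)$, so q.e.\ along a sequence. Let $k\to\infty$.
\end{proof}

Let $\mathcal S_g$ be the set of finite measures $\sigma\ge0$ such that, for some $m,r>0$, $\sigma$ has compact support in $\G_m$ and $g(c_1W^r[\sigma])\in L^1(\G_m)$.

\begin{thm}\label{Tsup}
Let $g$ be continuous, odd and nondecreasing. Suppose that $\mu_1$ and $\mu_2$ are limits in total variation of measures in $\mathcal S_g$. Then \eqref{P} with $\mu=\mu_1-\mu_2$ has a renormalized solution such that
\begin{equation}\label{bd}
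-c_1W[\mu_2](x',0)\le u(x',x_N)\le c_1W[\mu_1](x',0)\qquad\text{q.e.\ in }\overline\Om.
\end{equation}
\end{thm}

\begin{proof}
Let $\sigma\in\mathcal S_g$ and $0<\theta<1$. Since $W[\sigma]-W^r[\sigma]$ is bounded,
\[
W[\theta\sigma]\le\theta^{\frac1{p-1}}(W^r[\sigma]+C)\le\max\{W^r[\sigma],C'\}.
\]
Also $W[\sigma]$ is bounded on $\G\setminus\G_m$. Thus $g(c_1W[\theta\sigma])\in L^1_{loc}(\G)$. So for $i=1,2$ there are measures $\sigma_i^l\ge0$, $l\in\mathbb N$, with $\|\sigma_i^l-\mu_i\|\to0$ and $g(c_1W[\sigma_i^l])\in L^1_{loc}(\G)$. By Lemma \ref{W}(b) and the boundedness of $g_n$, we can choose $\varepsilon_n\le1/n$ so small that
\[
\sum_{i=1}^2\big\|g_n(c_1W[\rho_n*\sigma_i^l])-g_n(c_1W[\sigma_i^l])\big\|_{L^1(\G_n)}\le\frac1n\qquad\text{for all }l\le n.
\]

Let $u_n$ and $u_n^l$ be standard approximations for $\mu$ and for $\sigma^l=\sigma_1^l-\sigma_2^l$. Test the difference of their equations with $T_\delta(u_n-u_n^l)/\delta$ and let $\delta\to0$. As $A$ and $g_n$ are monotone, this gives
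\[
\|g_n(u_n)-g_n(u_n^l)\|_{L^1(\G)}\le\|\mu-\sigma^l\|.
\]
Lemma \ref{W}(a) and (c), applied to $\pm u_n^l$, give $|u_n^l|\le c_1\max_iW[\rho_n*\sigma_i^l]$ a.e.\ on $\G$. Hence, for measurable $E\subset\G_R$ and $n\ge\max\{l,R\}$,
\[
\int_E|g_n(u_n)|\le\|\mu-\sigma^l\|+\frac1n+\sum_{i=1}^2\int_Eg(c_1W[\sigma_i^l]).
\]
Taking first $l$ large and then $|E|$ small, we see that $g_n(u_n)$ is equi-integrable on $\G_R$. Lemma \ref{vit} yields a solution $u$. By Lemma \ref{W}(a), $-c_1W[\rho_n*\mu_2]\le u_n\le c_1W[\rho_n*\mu_1]$ a.e.\ in $\Om$, and parts (b) and (c) give \eqref{bd}.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 6.2.7]{A} make each restriction $\mu_i|_{\G_m}$ the weak-$*$ limit of a nondecreasing sequence in $\mathcal S_g$. Such a sequence converges in total variation, and $\mu_i|_{\G_m}\to\mu_i$ in total variation. So Theorem \ref{Tsup} contains that result, and the monotonicity in $m$ assumed there is not needed.
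\end{remark}

\section{Nonlinear problems with source}

We keep the notation of the previous subsection. Instead of iterating as in \cite{PV,A}, we truncate the source at the expected upper bound and check that the truncation is inactive.

\begin{thm}\label{Tsource}
Let $1<p<N$ and $q>p-1$. Put $C_p=\max\{1,2^{\frac{2-p}{p-1}}\}$ and $M=\frac{q\,c_1C_p}{q-p+1}$. Let $0\le\mu\in\Mb$, and suppose that $\Psi=W[\mu](\cdot,0)$ belongs to $L^q(\G)$ and satisfies
\begin{equation}\label{pv}
W[\Psi^q]\le\frac{p-1}{q-p+1}\,M^{-\frac q{p-1}}\,\Psi\qquad\text{a.e.\ on }\G.
\end{equation}
Then \eqref{P} with $g(u)=-u^q$ has a nonnegative renormalized solution. Moreover, $u(x',x_N)\le M\Psi(x')$ for q.e.\ $(x',x_N)\in\overline\Om$ such that \eqref{pv} holds at $x'$.
\end{thm}

\begin{proof}
Lemma \ref{solv} gives $u_n\in V_n$ solving \eqref{Pn} with $f_n=-\min\{u_n^+,M\Psi,n\}^q$. Testing with $u_n^-$ shows that $u_n\ge0$. Since $|f_n|\le(M\Psi)^q\in L^1(\G)$, testing with $T_k(u_n)$ gives \eqref{en}, and hence \eqref{E}. Let $u\ge0$ be the limit from Lemma \ref{comp}. By dominated convergence and Theorem \ref{stab}, it satisfies \eqref{ren} with $f=-\min\{u,M\Psi\}^q$.

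By Lemma \ref{W}(a), a.e.\ in $\Om$,
\[
u_n\le c_1W[\rho_n*\mu+(M\Psi)^q]\le c_1C_p\big(W[\rho_n*\mu]+M^{\frac q{p-1}}W[\Psi^q]\big).
\]
Parts (b) and (c) of the same lemma give
\[
u(x',x_N)\le c_1C_p\big(\Psi(x')+M^{\frac q{p-1}}W[\Psi^q](x',0)\big)\qquad\text{q.e.\ in }\overline\Om.
\]
Where \eqref{pv} holds, the right side is at most $c_1C_p\big(1+\frac{p-1}{q-p+1}\big)\Psi=M\Psi$. In particular $u\le M\Psi$ a.e.\ on $\G$, so $f=-u^q$.
\end{proof}

\end{document}
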